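\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\re}{\,{\rm Re}\,}

\begin{document}

\title{Exact spectrum of pinned charge density waves with background current}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact formulas for the density of states, the localization length and the complex spectrum of one dimensional pinned charge density waves, averaged over stable states, at every background current. We prove that the spectrum has exactly one fork. At strong current the fork energy decreases as the inverse of the current.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a quantum particle in a one dimensional white noise potential has been known exactly since the 1960s \cite{FL}. Small oscillations of a disordered medium obey a similar equation, but the potential they see is constrained, because the medium has settled into a stable state. Pinned charge density waves \cite{Fuk} are the standard example. Their density of modes is expected to vanish at low frequency as $\omega^4$ at the global energy minimum and as $\omega^3$ at local minima \cite{AR,GC}.

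With a background current, the phase of the charge density wave satisfies \cite{RT}
\be
-j\phi''-\gamma\phi'+\partial_\phi h(\phi,x)=0, \label{static}
\ee
where $\gamma>0$ and $h$ is a centered Gaussian field with $\av{h(\phi,x)h(\phi',x')}=\alpha\cos(\phi-\phi')\delta(x-x')$. The normal modes around a solution $\phi_0$ obey
\be
-j\psi''-\gamma\psi'+\partial_\phi^2h(\phi_0(x),x)\,\psi=\epsilon\psi . \label{modes}
\ee
This is a nonhermitian problem of the Hatano--Nelson type \cite{HN,GK}.

Gurarie and Levinsen \cite{GL} related it to a quartic oscillator. They argued that its spectrum is a real segment, with density $\rho(\epsilon)\propto\epsilon$ near zero, which forks at some $\epsilon_f$ into two complex wings. At large $\gamma$ they found the localization length $2\gamma^2/\alpha$. Drawing on Ref.~\cite{CDM}, they took this length to be constant up to $\epsilon_c=\gamma^2/4j$, and placed $\epsilon_f$ above $\epsilon_c$. They left $\epsilon_f$ undetermined. The inequality on which the existence of the real segment depends was checked numerically for general $\gamma$, but not proved.

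Later work expressed the mean number of equilibria of an elastic line through generalized Lyapunov exponents \cite{FLRT}, and found the Hessian spectrum when the displacement has infinitely many components \cite{FLD}. Recent exact solutions treat unconstrained white noise with several channels \cite{multi}. To our knowledge the spectrum of Eq.~(\ref{modes}) has not been determined. We determine it here.

We measure lengths in units of $(j^2/\alpha)^{1/3}$ and energies in units of $(\alpha^2/j)^{1/3}$. This sets $j=\alpha=1$ and $\gamma=2c$, where
$$c=\frac{\gamma}{2(\alpha j)^{1/3}}.$$
The system is a ring of length $L$, with $\phi$ defined modulo $2\pi$. A solution of Eq.~(\ref{static}) is a stable state if all its eigenvalues have positive real part. We sum over stable states, average over $h$, and divide by the mean number of stable states. We will see that this annealed ensemble is the one used in Ref.~\cite{GL}.

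Let $-\Lambda(\lambda)$ be the ground state energy of
\be
\cH_\lambda=-\frac12\frac{d^2}{dv^2}+\frac12(v^2-c^2)^2-(1+\lambda)v . \label{osc}
\ee
Put $\Lambda=\Lambda(1)$. Let $\Psi>0$ be the normalized ground state of $\cH_1$, and let $\kappa_0=\int v\Psi^2dv$. With $S=v^3/3-c^2v$, define $P\propto e^{-S}\Psi$ and $R\propto e^{S}\Psi$ by $\int P\,dv=1$ and $PR=\Psi^2$. The solution involves the functions
\begin{align}
y(z)&=\int P(v)e^{-2zv}dv,\nonumber\\
K(w)&=\int P(v)R(v-w)\,dv,\nonumber\\
F(z)&=z\int_0^\infty K(w)e^{-2zw}dw,\nonumber\\
n(\epsilon)&=\frac{4(\Lambda^2-c^2)\,\epsilon}{|y(\epsilon+i0)|^2}. \label{defs}
\end{align}
Here $y$ is continued analytically from $\re z<0$ to the plane cut along $[0,\infty)$. We prove the following, as $L\to\infty$.

(i) For every $c>0$ we have $\kappa_0>\Lambda>c$. The inequality $\kappa_0>c$ is the one left open in Ref.~\cite{GL}.

(ii) The eigenvalue density per unit length converges in probability to $(2\pi)^{-1}\nabla^2\max(\kappa,c)$, where $\kappa=\re\Omega$ and
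\be
\Omega(z)=\frac{F'(z)}2+\left[\frac1{2z}-\frac{y'(z)}{y(z)}\right]F(z). \label{main}
\ee

(iii) On the positive axis $\kappa$ decreases strictly from $\kappa_0$ to zero. The spectrum therefore has exactly one fork, at the root of $\kappa(\epsilon_f)=c$. On $[0,\epsilon_f)$ the density of states and the localization length are
\be
\rho=(nF)'=2n\kappa,\qquad \xi=\frac1{\kappa-c}. \label{rhoxi}
\ee
In particular $\rho\simeq8\kappa_0(\Lambda^2-c^2)\,\epsilon$ as $\epsilon\to0$.

(iv) As $c\to\infty$ at fixed $\epsilon/\epsilon_f<1$, in the original units,
\be
\epsilon_f\simeq\frac{\alpha}{2\gamma},\qquad
\xi(\epsilon)\simeq\frac{2\gamma^2/\alpha}{1-\epsilon/\epsilon_f}. \label{strong}
\ee
Thus $\xi$ has no plateau, and $\epsilon_f/\epsilon_c\simeq1/(4c^3)$ is small. This corrects Ref.~\cite{GL}.

(v) Some of these properties hold without averaging, simultaneously for all stable states of a typical sample. At every current their zero energy localization lengths have a common bound. At strong current their complex eigenvalues of order $\alpha/\gamma$, away from the real axis, all have real part close to $\alpha/2\gamma$.

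As in Ref.~\cite{GL}, the localization length is defined through the Lyapunov exponent $\kappa$ of the associated hermitian problem. We make no claims about individual eigenfunctions.

Section \ref{sec:map} derives the ensemble and proves (i). Section \ref{sec:y} studies the function $y$, and Section \ref{sec:dos} uses it to prove (ii). Statement (iii) is completed in Section \ref{sec:loc}, and (iv) and (v) are proved in Section \ref{sec:strong}.

\section{Mapping to a Quartic Oscillator\label{sec:map}}

Write $h\,dx=\cos\phi\,dB_1+\sin\phi\,dB_2$, with independent Brownian motions $B_i$. If $x$ is viewed as time, Eq.~(\ref{static}) defines a smooth flow of $(\phi,\phi')$. For fixed initial data, the pair $(\partial_\phi h,\partial^2_\phi h)\,dx$ is an orthogonal transformation of $(dB_1,dB_2)$. By L\'evy's theorem, the force and the curvature $W=\partial_\phi^2h$ along the trajectory are independent white noises.

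The substitution $\psi=e^{-cx}\tilde\psi$ \cite{HN} turns Eq.~(\ref{modes}) into $-\tilde\psi''+(c^2+W)\tilde\psi=z\tilde\psi$. Let $\Delta_L(z)$ be the trace of the transfer matrix of this equation. The eigenvalues on the ring are the roots of
\be
\Delta_L(z)=2\cosh cL. \label{quant}
\ee
The function $\Delta_L$ is entire of order $1/2$, has only real zeros $E_k$, and tends to $+\infty$ as $z\to-\infty$. A stable state therefore has $\Delta_L>2\cosh cL$ on $(-\infty,0]$. Conversely, that condition makes all $E_k$ positive. The product
\be
\Delta_L(z)=\Delta_L(0)\prod_k(1-z/E_k) \label{prod}
\ee
then excludes eigenvalues with $\re z\le0$. By Floquet theory, stability is thus equivalent to the existence of a periodic solution of
\be
V'+V^2=c^2+W,\qquad Y\equiv\int_0^LV\,dx>cL . \label{ric}
\ee
This solution is unique, and $\Delta_L(0)=2\cosh Y$.

We count stable states by applying the Kac--Rice formula twice. First, they are fixed points of the flow, with Jacobian of modulus $e^{-cL}(2\cosh Y-2\cosh cL)$. The Jacobian depends only on $W$, while the endpoint of the trajectory is a Gaussian function of the force. The change of $\phi'+2c\phi$ around the ring is the integral of the force, and equals $4\pi ck$ for winding number $k$. Integrating the endpoint density over the initial data gives the factor
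$$
A_L=\frac{4\pi c}{1-e^{-2cL}}\sum_k\frac{e^{-8\pi^2c^2k^2/L}}{\sqrt{2\pi L}}\to1 .
$$

Second, $V(0)$ is a fixed point of the Riccati flow, with Jacobian of modulus $1-e^{-2Y}$. By Girsanov's theorem, closed paths $V$ have weight $\exp[Y-\frac12\int(V^2-c^2)^2dx]$ relative to Brownian paths. This step is due to Cambronero and McKean \cite{CM}.

Both steps are justified in the same way. The area formula gives the count for almost every mismatch in the closure conditions. Insert continuous cutoffs that bound the initial data and keep the Jacobian away from zero, and that also bound $V$ in the second step. The number of fixed points counted is then at most a power of the local $C^2$ norm of the first flow, which has all moments \cite{Kun}. In the second step it is at most one. Both sides are therefore continuous in the mismatch. We set the mismatch to zero and remove the cutoffs by monotone convergence.

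For any functional $G\ge0$ the result is
\be
\Big\langle\sum_{\rm stable}G\Big\rangle
=A_Le^{-cL}\!\int\! d{\bf W}\,G\,\chi\,e^{2Y-\frac12\int(V^2-c^2)^2dx}. \label{ens}
\ee
Here ${\bf W}$ is the Brownian loop measure. The factor $\chi$ vanishes for $Y\le cL$, and otherwise
$$
\chi=(1-e^{-2Y})(1-e^{cL-Y})(1-e^{-cL-Y})\le1 .
$$
Without $\chi$, Eq.~(\ref{ens}) is the path integral for ${\rm Tr}\,e^{-L\cH_1}$, which is the weight used in Ref.~\cite{GL}.

To prove (i), introduce
$$
\cL_\lambda=-e^{S}\cH_\lambda e^{-S}=\tfrac12\partial_v^2+(c^2-v^2)\partial_v+\lambda v .
$$
Then $\cL_1R=\Lambda R$ and $\cL_1^*P=\Lambda P$. The Liouville--Green formula \cite{Olver} gives, up to constants,
\be
\begin{array}{lll}
P\sim|v|^{-3},&R\sim|v|^{-3}e^{2S},&v\to-\infty,\\
P\sim v\,e^{-2S},&R\sim v,&v\to+\infty .
\end{array}\label{tails}
\ee
Observe that $\cL_1(v+c)=c(v+c)$. Multiplying the equation for $P$ by $v+c$ and integrating over $v>-c$, we find
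$$
(\Lambda-c)\int_{-c}^\infty(v+c)P\,dv=\tfrac12P(-c)>0 .
$$
Hence $\Lambda>c$. Next, $\cH_0=\frac12(-\partial_v+S')(\partial_v+S')$, and $e^{-S}$ is not normalizable, so $\Lambda(0)<0$. Using $\Psi$ as a trial state for $\cH_0=\cH_1+v$ gives $\kappa_0-\Lambda\ge-\Lambda(0)>0$. This proves (i).

The heat kernel of a quartic oscillator is bounded by ${\rm const}\cdot e^{\Lambda\ell}\Psi(v)\Psi(v')$ for all times $\ell\ge1$ \cite{DS}. Consequently, on an arc of length at most $L-1$, the normalized path integral has a bounded density relative to the stationary ergodic diffusion
\be
dV=\frac{\Psi'(V)}{\Psi(V)}\,dx+dB. \label{diff}
\ee
Covering the ring by two arcs shows that $Y/L\to\kappa_0>c$, so $\chi\to1$ in probability. We may therefore drop $\chi$ from the normalized ensemble. The mean number of stable states is asymptotic to $e^{(\Lambda-c)L}$.

\section{An auxiliary spectral function\label{sec:y}}

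The Laplace transform of $\cL_\lambda^*P=\Lambda P$ is
\be
zy''-\lambda y'+(4z^2-4c^2z-2\Lambda)y=0. \label{ode}
\ee
Our function $y$ solves it with $\lambda=1$, and this provides its analytic continuation. The function $z^{-\lambda/2}y$ is annihilated by $\partial_z^2+Q_\lambda$, where
$$
Q_\lambda=4(z-c^2)-\frac{2\Lambda}{z}-\frac{\lambda(\lambda+2)}{4z^2}.
$$
We write $Q=Q_1$.

We need to know that $y$ has no zeros. Keep $\Lambda$ fixed and let $\lambda$ vary in $[0,1]$. There is a solution $y_\lambda$ with
\be
y_\lambda\simeq z^{\lambda/2}Q_\lambda^{-1/4}\exp\Big(i\int^z\!\sqrt{Q_\lambda}\,dz\Big) \label{LG}
\ee
as $z\to\infty$ in the closed upper half plane. This formula is uniform in $\lambda$ and may be differentiated \cite{Olver}. All independent solutions grow along the imaginary axis, where $|y|\le1$. Hence $y$ is a multiple of $y_1$. Near the origin, integrating Eq.~(\ref{ode}) for $z^{-\lambda}y_\lambda'$ gives $y_\lambda'=O(\log|z|)$, uniformly in $\lambda$. So $y_\lambda(z)$ is jointly continuous in $\lambda$ and $z$, up to and including the real axis.

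On the positive axis, the Wronskian $\epsilon^{-\lambda}\im(y_\lambda'\bar y_\lambda)$ is constant. It is nonzero by Eq.~(\ref{LG}), so there are no zeros there. There is none at the origin either, since $y_\lambda$ would then be a multiple of the real Frobenius solution $z^{1+\lambda}(1+\dots)$ and the Wronskian would vanish. On the negative axis $y$ is positive, which settles $\lambda=1$.

Suppose that $y_\lambda$ has a negative zero for some $\lambda<1$. It is then a multiple of a solution that is real on the negative axis. By reflection it extends to $\re z<0$ and decays rapidly in both vertical directions. Its inverse Laplace transform $\tilde P$ solves $\cL_\lambda^*\tilde P=\Lambda\tilde P$. Shifting the contour shows that $\tilde P=O(e^{-bv})$ for every $b>0$. At $+\infty$ a solution behaves either as $v^{-2-\lambda}$ or as $v^\lambda e^{-2S}$, and only the second possibility remains. So $e^S\tilde P$ is a normalizable eigenfunction of $\cH_\lambda$ with energy $-\Lambda$. But $\Lambda(\lambda)$ is strictly convex and symmetric about $\lambda=-1$, so $\Lambda(\lambda)<\Lambda$. This is a contradiction.

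No zero can therefore cross the real axis or arrive from infinity. By the argument principle, the number of zeros in the upper half plane is independent of $\lambda$. At $\lambda=0$ we have $\im Q_0>0$ there, because $\Lambda>0$. Integrating $\bar y_0(y_0''+Q_0y_0)=0$ along the horizontal ray from a zero to $+\infty$ would give $\int\im Q_0\,|y_0|^2dx=0$. Thus there are no zeros.

Now put $g=y'/y$. Equation (\ref{ode}) with $y(0)=1$ gives
$$
y=1-2\Lambda z-2(\Lambda^2-c^2)z^2\log(-z)+O(z^2).
$$
This fixes the Wronskian, and shows that $\im g(\epsilon+i0)=\pi n(\epsilon)$, with $n>0$ as in Eq.~(\ref{defs}). At infinity $g=2i\sqrt z+o(1)$, so $n\simeq2\sqrt\epsilon/\pi$. By the minimum principle, $\im g>0$ in the upper half plane. Integrating the Herglotz representation of $g$, we obtain
\be
\log y(z)=-2\Lambda z-\int_0^\infty\! n(E)\Big[\log\Big(1-\frac zE\Big)+\frac zE\Big]dE. \label{herg}
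\ee

\section{Density of states\label{sec:dos}}

We now compute $\Omega_L(z)=L^{-1}\log\Delta_L(z)$ for $z<0$. Let $V+u$ be the logarithmic derivative of the growing Floquet solution at energy $z$. Then $\Delta_L(z)=2\cosh\int(V+u)\,dx$, and
\be
u'=-z-2Vu-u^2. \label{u}
\ee
The function $u$ is periodic and has positive mean. It is positive everywhere, because $u'>0$ at any zero.

If $u$ and $\tilde u$ are two positive solutions, $d=\log(u/\tilde u)$ satisfies $d'=-(1+|z|/u\tilde u)(u-\tilde u)$. Hence $|d|'\le-4\sqrt{|z|}\sinh(|d|/2)$, and
$$
\tanh\big(|d(x)|/4\big)\le e^{-2\sqrt{|z|}\,x},
$$
whatever $V$ and the initial data may be. A stationary solution of Eqs.~(\ref{diff}) and (\ref{u}) is thus a function of the past of $V$, and is unique and ergodic. Comparing it with the periodic solution on two overlapping arcs gives
\be
\Omega_L(z)\to\Omega(z)\equiv\kappa_0+\av{u}_{\rm st} \label{limit}
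\ee
in probability, where the last average is the stationary one. It remains to find the stationary law.

In the variables $a=V$ and $b=V+u$ the generator is $R(a)^{-1}({\cal A}-\Lambda)R(a)$, where
$$
{\cal A}=\tfrac12(\partial_a+\partial_b)^2+(c^2-a^2)\partial_a+(c^2-z-b^2)\partial_b+a .
$$
We construct a probability measure $\Pi$ on $b>a$ with ${\cal A}^*\Pi=\Lambda\Pi$. The construction is suggested by high temperature $\beta$ ensembles, whose spectral measures are Dirichlet processes \cite{NTT}, and by their relation to the Toda lattice \cite{Spohn}. It is verified directly below.

Let $\mu$ be the gamma random measure with intensity $n(E)dE$. It is characterized by
$$
\av{e^{-\int\varphi\,d\mu}}=e^{-\int n\log(1+\varphi)\,dE},\qquad\varphi\ge0 .
$$
Let $\Pi$ be the law of
$$
a=\Lambda-\int\frac{d\mu-n\,dE}{2E},\qquad
b=a-\int\frac{z\,d\mu}{2E(E-z)} .
$$
The first integral converges in mean square at infinity. The second has finite mean. For $t,s<0$ define $\zeta_1,\zeta_2<0$ by
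$$
1-\frac t{2E}-\frac s{2(E-z)}=\frac{(E-\zeta_1)(E-\zeta_2)}{E(E-z)} ,
$$
that is, by $t=2\zeta_1\zeta_2/z$ and $t+s=2(\zeta_1+\zeta_2-z)$. Then Eq.~(\ref{herg}) gives
\be
f(t,s)\equiv\int e^{-ta-sb}d\Pi=\frac{y(\zeta_1)\,y(\zeta_2)}{y(z)}. \label{fact}
\ee

The Laplace transform of ${\cal A}^*\Pi=\Lambda\Pi$ is
$$
tf_{tt}+sf_{ss}-f_t+\big[\tfrac12(t+s)^2-c^2(t+s)+zs-\Lambda\big]f=0 .
$$
The $\zeta_i$ are elliptic coordinates, in which this equation separates. With $\zeta_{12}=\zeta_1-\zeta_2$ and $\partial_i=\partial/\partial\zeta_i$, we have
\begin{align*}
2\zeta_{12}\,\partial_t&=(\zeta_1-z)\partial_1-(\zeta_2-z)\partial_2,\\
2\zeta_{12}(t\partial_t^2+s\partial_s^2)&=\zeta_1(\zeta_1-z)\partial_1^2-\zeta_2(\zeta_2-z)\partial_2^2 .
\end{align*}
The square bracket, multiplied by $2\zeta_{12}$, is the difference of the values of $(\zeta-z)(4\zeta^2-4c^2\zeta-2\Lambda)$ at $\zeta_1$ and $\zeta_2$. The equation becomes
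$$
\big[(\zeta_1-z){\cal D}_1-(\zeta_2-z){\cal D}_2\big]f=0,
$$
where ${\cal D}_i$ is the operator of Eq.~(\ref{ode}), with $\lambda=1$, acting on $\zeta_i$. The product (\ref{fact}) satisfies it. By uniqueness of Laplace transforms, ${\cal A}^*\Pi=\Lambda\Pi$ holds in the sense of distributions.

Setting $s=0$ shows that $a$ has density $P$ under $\Pi$. So $R(a)\Pi$ is a probability measure, and it annihilates the generator on compactly supported test functions. The process (\ref{diff}), (\ref{u}) does not explode. By Echeverr\'ia's theorem \cite{EK}, such a measure is its stationary law.

Differentiating Eq.~(\ref{fact}) at $s=0$ gives
$$
\int(b-a)e^{-2\zeta a}d\Pi=-\frac z2\,y(\zeta)\,\frac{g(\zeta)-g(z)}{\zeta-z}.
$$
As one checks for $\zeta<z$, this is the Laplace transform of
$$
q(a)=-z\int_0^\infty e^{-2zw}P(a+w)\big[2(a+w)+g(z)\big]dw .
$$
Thus $\av{u}_{\rm st}=\int Rq\,da$.

To simplify this integral, put
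$$
U=P(m+\tfrac w2)R(m-\tfrac w2),\qquad M_k(w)=\int m^kU\,dm ,
$$
so that $M_0=K$. By Eq.~(\ref{tails}), all $M_k$ decay faster than exponentially as $w\to+\infty$. In particular $F$ is entire. Let $p=w^2/4-c^2$. The difference and the sum of the equations for $P$ and $R$ are
\begin{align}
&U_{mw}+(m^2+p)U_m+2mwU_w+2(m+w)U=0,\label{U1}\\
&\tfrac14U_{mm}+U_{ww}+2(m^2+p)U_w+mwU_m\nonumber\\
&\hspace{3.2cm}+(4m+w-2\Lambda)U=0.\label{U2}
\end{align}
Integrating Eq.~(\ref{U1}) over $m$ gives $M_1'=-K$. Since $M_1(0)=\kappa_0$, we have $F'(0)=\kappa_0$ and
\begin{align*}
\av{u}_{\rm st}&=-z\int_0^\infty e^{-2zw}\big[2M_1+wK+g(z)K\big]dw\\
&=-\kappa_0+\frac{F'}2+\frac F{2z}-gF .
\end{align*}
Together with Eq.~(\ref{limit}), this is Eq.~(\ref{main}).

By Eq.~(\ref{prod}), each $\Omega_L$ maps the upper half plane into the lower one. Vitali's theorem therefore extends the convergence to the whole cut plane. Stieltjes inversion gives the integrated density of the $E_k$,
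$$
N(\epsilon)=-\pi^{-1}\im\Omega(\epsilon+i0)=n(\epsilon)F(\epsilon).
$$
Averaging Eq.~(\ref{u}) over the ring shows that the mean of $(V+u)^2$ exceeds that of $V^2$ by $|z|$. Hence $\Omega=O(|z|^{1/2})$ on the negative axis. Its integral representation thus has no linear term, and with $\rho=N'$ it reads
\be
\Omega(z)=\kappa_0+\int_0^\infty\rho(E)\log(1-z/E)\,dE. \label{thou}
\ee

Put $r=g-1/(2z)$, so that $\Omega=F'/2-rF$. On the positive axis $r=-n'/(2n)+i\pi n$, and therefore $\kappa=(nF)'/(2n)$. This gives $\rho=2n\kappa$. The low energy law in (iii) follows from $y(0)=1$.

Finally we return to Eq.~(\ref{quant}), using the potential theory argument of Ref.~\cite{GK}. At every nonreal $z$ with $\kappa(z)\ne c$,
$$
L^{-1}\log|\Delta_L(z)-2\cosh cL|\to\max(\kappa(z),c).
$$
These points have full measure, since by Eq.~(\ref{thou}) $\kappa$ increases strictly with $|\im z|$. The functions on the left are subharmonic. They are locally bounded above, because $|\Delta_L(z)|\le\Delta_L(-|z|)$. They therefore converge in $L^1_{\rm loc}$, in probability, and their Laplacians converge as measures. This proves (ii).

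\section{The Localization length\label{sec:loc}}

We now prove that $\kappa(\epsilon)$ is strictly decreasing. The plan is to show that it obeys the equation of an oscillator driven by a convex decreasing force.

Integrate $m$ times Eq.~(\ref{U1}), and also Eq.~(\ref{U2}), over $m$. This gives
\begin{align*}
2wM_2'-M_2&=K'+pK-2wM_1,\\
M_2'&=\Lambda K-\tfrac12K''-pK'-2M_1 .
\end{align*}
Differentiate the first relation and substitute the second. Using $M_1'=-K$, all terms containing $M_1$ cancel, and
\begin{align*}
wK'''&+(\tfrac32+2wp)K''+(w^2+2p-2\Lambda w)K'\\
&-(\Lambda+\tfrac32w)K=0 .
\end{align*}
The initial values are $K(0)=1$ and $K'(0)=-\beta$, where
$$\beta=\int(v^2-c^2)\Psi^2dv\ge\kappa_0^2-c^2>0.$$
The Laplace transform of the equation for $K$ is
$$
\tfrac12F'''+2QF'+Q'F=2+\beta/z .
$$
Since $r'+r^2+Q=0$, the left hand side equals $\Omega''+2r\Omega'$. We take its real part on the positive axis, where $\Omega'=\kappa'-2\pi in\kappa$. In the variable $\theta=2\pi\int_0^\epsilon n\,dE$ the result is
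\be
\frac{d^2\kappa}{d\theta^2}+\kappa=\sigma,\qquad\sigma=\frac{2+\beta/\epsilon}{4\pi^2n^2}. \label{driven}
\ee

Next we show that $1/n$ is the Laplace transform of a positive function. Such results go back to Hartman \cite{Hart}, but we need an explicit version. The function $X=1/n$ is proportional to $|y/\sqrt\epsilon|^2$, so it satisfies
$$X'''+4QX'+2Q'X=0.$$
The integral
\be
X(\epsilon)=\sqrt{\frac\pi2}\int_0^\infty\frac{T(w)}{\sqrt w}\,e^{-2\epsilon w}dw \label{lap}
\ee
solves this equation if $T(0)=1$ and
\begin{align}
&T'+\big(\tfrac12w^2-2c^2\big)T\nonumber\\
&\quad=\int_0^w\frac{(w+w')\,[4\Lambda+3(w-w')]}{4\sqrt{ww'}}\,T(w')\,dw' . \label{volt}
\end{align}
The kernel of this Volterra equation is positive, so
\be
T(w)\ge\exp(2c^2w-w^3/6). \label{Tlow}
\ee
Also $T\le2e^{Aw}$ for large $A$. Indeed, at a first point of equality, Eq.~(\ref{volt}) would give
$$T'/T\le2c^2+(4\Lambda+3)w-w^2/2<A,$$
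which is impossible.

The integral (\ref{lap}) thus converges for large $\epsilon$, and is asymptotic to $\pi/(2\sqrt\epsilon)$, as is $1/n$. The general solution of the third order equation is $1/n$ times a linear combination of $1$, $\cos\theta$ and $\sin\theta$. Hence the integral equals $1/n$. It converges for all $\epsilon>0$, because the Laplace transform of a positive function is singular at its abscissa of convergence, whereas $1/n$ is analytic on $(0,\infty)$.

It follows that $X$ and $-X'$ are positive and strictly decreasing. The same is then true of $\sigma$ and of
$$
-\frac{d\sigma}{d\theta}=\frac1{8\pi^3}\Big[\frac{\beta X^3}{\epsilon^2}-2\Big(2+\frac\beta\epsilon\Big)X^2X'\Big],
$$
and both tend to zero. As $\epsilon\to\infty$ we have $F\to\frac12$, $F'\to0$ and $n'/n\to0$, so $\kappa\to0$. This selects the solution
$$
\kappa(\theta)=\int_0^\infty\sigma(\theta+\vartheta)\sin\vartheta\,d\vartheta
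$$
of Eq.~(\ref{driven}). The sine integral of a positive strictly decreasing function is positive. Applying this to $-d\sigma/d\theta$ gives $\kappa'(\epsilon)<0$ for all $\epsilon>0$.

Since $\kappa(0)=\kappa_0>c$, the equation $\kappa(\epsilon_f)=c$ has exactly one positive root. By Eq.~(\ref{thou}), $\kappa(\epsilon+i\eta)$ increases to infinity with $|\eta|$. The curve $\kappa=c$ therefore has one conjugate pair of points for each real part $\epsilon>\epsilon_f$, and none for $\epsilon<\epsilon_f$.

The limiting spectrum in (ii) consists of these two wings, with density $|\Omega'|/2\pi$ per unit arc length, and of the segment $[0,\epsilon_f]$, with density $\rho$. The localization length increases strictly along the segment and has a simple pole at $\epsilon_f$. This completes the proof of (iii).

\section{Strong current and individual samples\label{sec:strong}}

Since $\chi\le1$, Eq.~(\ref{ens}) implies
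\be
\Big\langle\sum_{\rm stable}e^{(\lambda-1)Y+\int D(V)dx}\Big\rangle
\le A_Le^{-cL}\,{\rm Tr}\,e^{-L(\cH_\lambda-D)} \label{first}
\ee
for any continuous $D$ of at most quadratic growth.

Take $\lambda=0$ and $D=0$. The mean number of stable states with $Y\le(c+\delta)L$ is then $O(e^{[\delta+\Lambda(0)]L})$. Thus, for every $c>0$ and every $0<\delta<|\Lambda(0)|$, with probability tending to one all stable states satisfy
$$(Y/L-c)^{-1}<1/\delta .$$
This is the common bound on the zero energy localization length stated in (v).

For large $c$, rescaling $v$ by $c$ turns $\cH_\lambda/c^4$ into a semiclassical double well with $\hbar=c^{-3}$. For $0\le\lambda\le2$, the linear term places the lowest level of $\cH_\lambda$ in the right well a distance $2(1+\lambda)c$ below that in the left well, to leading order. We use two standard facts about such a nondegenerate level \cite{semi}. Its moments are given to leading order by the harmonic approximation. Its energy is determined to all orders in $\hbar$ by the Taylor series of the potential in its own well.

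Accordingly, the ground state of $\cH_\lambda$ has $\av{(v-c)^2}\simeq1/(4c)$ and $\av{|v-c|^3}\to0$. The mean force vanishes, which means that $\av{v(v^2-c^2)}=(1+\lambda)/2$. These relations give $c\av{v^2-c^2}=\lambda/2+o(1)$, and hence
$$
\Lambda'(\lambda)=\av v=c+\frac{2\lambda-1+o(1)}{8c^2},
$$
in agreement with Ref.~\cite{GL}. Since $\Lambda(0)<0$, integration yields
\be
\Lambda(\lambda)\le\lambda c+\frac{\lambda(\lambda-1)+o(1)}{8c^2}. \label{Lam}
\ee

Fix a small $\delta>0$, and denote averages over the ring by a bar. Use Eqs.~(\ref{first}) and (\ref{Lam}) with $D=0$ and $\lambda=1\pm\delta/2$. The mean number of stable states violating
\be
\big|8c^2(\overline V-c)-1\big|\le\delta \label{good1}
\ee
has exponential rate in $L$ at most $[-\delta^2/4+o(1)]/(8c^2)$. This is negative for large $c$.

Next take $\lambda=1$ and
$$D(v)=\frac{[(1-\delta)c-v]_+^2}{2c}.$$
This perturbation vanishes near $v=c$. It lowers the left well by less than $2c$, out of a gap of $4c$. It therefore changes the ground state energy by less than any power of $1/c$. By Eq.~(\ref{Lam}), the mean number of stable states violating
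\be
\overline{D(V)}\le\delta/(2c^2) \label{good2}
\ee
has exponential rate at most $[-\delta+o(1)]/(2c^2)$. For large $c$, then, with probability tending to one every stable state obeys both (\ref{good1}) and (\ref{good2}).

For such a state set $z=-\epsilon<0$. Averaging $u'$ and $u'/u$ over the ring gives
$$
\epsilon=\overline{2Vu+u^2},\qquad\epsilon\,\overline{u^{-1}}=2\overline V+\overline u .
$$
In the first identity we use $2Vu+u^2\ge2(1-\delta)cu-2cD(V)$. In the second we use Jensen's inequality. The result is
$$
\frac{\epsilon}{2\overline V+\overline u}\le\overline u\le\frac{\epsilon+\delta/c}{2(1-\delta)c}.
$$
Now $\Omega_L(-\epsilon)=\overline V+\overline u+O(1/L)$. Letting $L\to\infty$, then $c\to\infty$, and then $\delta\to0$, we obtain
\be
8c^2\big[\Omega_L(\tau/4c)-c\big]\to1-\tau \label{scal}
\ee
for $\tau\le0$, uniformly over these states. By Vitali's theorem the convergence extends to compact sets of $\tau$ off $[0,\infty)$.

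The eigenvalues are the points at which
$$\Omega_L=L^{-1}[\log(2\cosh cL)+2\pi ik]$$
for some integer $k$. Fix a compact subset of the open upper half plane and any tolerance, and take $c$ large enough. Then, with probability tending to one as $L\to\infty$, every eigenvalue of every stable state with $4c\epsilon$ in that set has $4c\re\epsilon$ within the tolerance of one. In the original units, $\re\epsilon\simeq\alpha/2\gamma$. This proves (v).

The mean number of exceptional states tends to zero, while the mean total number grows. Hence Eq.~(\ref{scal}) also holds for $\Omega$. To reach the positive axis we use Eq.~(\ref{thou}) in the form
$$
\kappa(\epsilon)+\Omega(-\epsilon)-2\kappa_0=\int_0^\infty\rho(E)\log\Big|1-\frac{\epsilon^2}{E^2}\Big|\,dE ,
$$
with $\epsilon=\tau/4c$ and $\tau>0$ fixed. For $E\le1$, monotonicity and Eqs.~(\ref{lap}) and (\ref{Tlow}) give
\be
\rho(E)\le2\kappa_0n(1)\le e^{-8c^3/3+O(c)}, \label{rare}
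\ee
so this region is negligible. For $E>1$ the logarithm is at most $4\epsilon\log(1+\epsilon/E)$ in modulus. This region contributes at most $4\epsilon[\Omega(-\epsilon)-\kappa_0]=O(c^{-3})$. Therefore
$$
8c^2\big[\kappa(\tau/4c)-c\big]\to1-\tau,\qquad\tau\ge0 .
$$
It follows that $\epsilon_f\simeq1/(4c)$ and $\xi\simeq8c^2/(1-\epsilon/\epsilon_f)$. Restoring the units gives Eq.~(\ref{strong}) and proves (iv).

This also explains why the fork lies so far below $\epsilon_c$. At strong current $\kappa_0$ exceeds $c$ by only $1/(8c^2)$. A relative decrease of $\kappa$ of order $c^{-3}$, which is invisible if $\kappa$ is treated as constant, already delocalizes the modes. By Eq.~(\ref{rare}), the real modes below the fork are exponentially rare.

\section{Conclusions}

In the annealed ensemble of stable states, the whole spectrum of a pinned charge density wave with background current is determined by the ground state of one quartic oscillator, through Eq.~(\ref{main}). The spectrum has a real segment and a single fork at every current. The amplitude of the linear density of states is $8\kappa_0(\Lambda+c)$ times the growth rate $\Lambda-c$ of the mean number of stable states. At strong current the fork lies at $\alpha/2\gamma$, and this value also locates the low lying complex modes of every stable state in a typical sample.

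We have not proved that a typical ring has at least one stable state. At intermediate currents, the spectrum of the state selected by a particular preparation may differ from the ensemble average, and it remains to be found.

\end{document}
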